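\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\upshape(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\clJ}{\mathsf{J}}
\newcommand{\clSM}{\mathsf{SM}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}
\title{Majority-closed minions over arbitrary finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehtonen's classification of the 93 majority-closed minions of Boolean functions is extended to arbitrary finite source and target sets, arbitrary source clones, and all target clones with a near-unanimity operation. For every majority operation $\mu$, the logarithm of the number of $\mu$-closed minions on an $m$-element source is shown to be asymptotic to an explicit positive multiple of $\binom{m^2}{\lfloor m^2/2\rfloor}$. The double logarithm of the number of stable classes is determined asymptotically for every target clone with a near-unanimity operation. These are exactly the target clones for which the number is finite for all $m$.
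\end{abstract}

\maketitle

\section{Introduction}

A \emph{minor} of a function $f\colon A^n\to B$ arises by substituting variables for its arguments, and a \emph{minion} is a class of functions that contains the minors of its members. Minions were characterized through relation pairs by Pippenger \cite{Pip}, and they underlie the algebraic theory of promise constraint satisfaction \cite{BBKO}. Given clones $C_1$ on $A$ and $C_2$ on $B$, a class is \emph{$(C_1,C_2)$-stable}, or a \emph{clonoid}, if it is closed under composition with $C_1$ on the inside and with $C_2$ on the outside \cite{AM,CF}. We study what the stable classes are and how many there are.

Throughout, $A$ and $B$ are finite sets with at least two elements, and $\clJ_A$ is the clone of projections on $A$. For a clone $C$ on $B$, let $N_C(m)$ be the number of $(\clJ_A,C)$-stable classes when $|A|=m$. An operation of arity at least $3$ is a \emph{near-unanimity operation} if it returns $x$ whenever all arguments but at most one equal $x$; the ternary ones are the \emph{majority operations}. A \emph{Mal'cev operation} satisfies $f(x,y,y)=f(y,y,x)=x$. Cube operations, defined in Section~\ref{sec:prelim}, generalize both.

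\begin{theorem}[Sparks \cite{Sparks}]\label{thm:Sparks}
Let $C$ be a clone on $B$, and let $m\geq2$.
\begin{enumerate}
\item If $C$ has a near-unanimity operation, then $N_C(m)$ is finite. The converse holds when $|B|=2$.
\item If $C$ has a cube operation, then $N_C(m)\leq\aleph_0$. If it has none, and $C$ is idempotent or $|B|=2$, then $N_C(m)=2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

For the clone $\clSM$ generated by the Boolean majority operation, Lehtonen \cite[Theorem~4.1]{LehSM} listed the stable classes of Boolean functions and found that $N_{\clSM}(2)=93$. He later treated all Boolean target clones with a near-unanimity operation \cite{LehNU}, and his series of papers on $A=B=\{0,1\}$ was completed in \cite{LehLast}. On larger sets, classification results have mostly concerned modules \cite{FKR,MW}.

We remove the restrictions on both $A$ and $B$. If $C_2$ has a majority operation, then the $(C_1,C_2)$-stable classes correspond bijectively to the order-preserving maps between binary invariant relations that satisfy four simple rules. There is a similar description for near-unanimity operations of any arity. Listing the classes soon becomes impossible, but they can be counted. With logarithms to base $2$, we prove that for every majority operation $\mu$ on $B$,
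\[
\log N_{\langle\mu\rangle}(m)\sim\frac{\log d}{2}\binom{m^2}{\lfloor m^2/2\rfloor}\qquad(m\to\infty),
\]
where $d$ is an explicitly defined integer with $2\leq d\leq2^{(|B|-1)^2}$. Both bounds are attained, and $d=2$ for $\clSM$.

Larger target clones behave in more varied ways. If $C$ has both a majority operation and a Mal'cev operation, then $\log\log N_C(m)\sim m$. For every other clone with a near-unanimity operation, of least arity $k+1$, we obtain
\[
\log\log N_C(m)=\alpha(C)\,m^k+O(m^{k-1}),
\]
where $\alpha(C)>0$ is the largest Lagrangian of an invariant relation of a certain kind. For $k=2$, the constants that occur are exactly $\frac14,\frac13,\frac38,\frac25,\dots$, their limit $\frac12$, and $1$.

No other target has $N_C(m)$ finite for all $m$. Sparks asked whether the additional hypotheses in Theorem~\ref{thm:Sparks} can be dropped. We show that they can when $m\geq|B|$, and that for each fixed $m$ there is a counterexample.

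Section~\ref{sec:prelim} fixes notation and collects known results. The stable classes are described in Section~\ref{sec:profiles}. The two asymptotic formulas are proved in Sections~\ref{sec:log} and~\ref{sec:loglog}. Section~\ref{sec:noNU} deals with the remaining target clones, and Section~\ref{sec:concluding} records what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tuples and relations}
Let $[n]:=\{1,\dots,n\}$. For $\vect a\in A^s$ and $\sigma\colon[r]\to[s]$, put $\vect a\sigma:=(a_{\sigma(1)},\dots,a_{\sigma(r)})$, and for $R\subseteq A^s$ put $R\sigma:=\{\vect a\sigma\mid\vect a\in R\}$. We write $\vect a|_I$ and $R|_I$ for projections to the coordinates in $I$, taken in increasing order. A relation is \emph{symmetric} if it is fixed by all permutations of its coordinates. For binary relations, $R^{-1}$ is the converse, $R\circ S:=\{(a,c)\mid\exists b\colon(a,b)\in R,\ (b,c)\in S\}$, and $\Delta_X$ is equality on $X$.

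For a clone $C$, let $\Inv_sC$ be the lattice of $s$-ary relations preserved by $C$, including the empty one. The nonempty invariants of the clone of all operations preserving $\rho$ are the nonempty relations that are primitively positively definable from $\rho$ and equality \cite{Geiger}. In asymptotic statements, the target clone is fixed and $m=|A|$ tends to infinity.

\subsection{Stable classes}
Functions have positive arity, and $K^{(n)}$ is the $n$-ary part of a class $K$. The empty class is stable. Every other stable class contains a unary function. For an $s\times n$ matrix $M$ over $A$ and $f\colon A^n\to B$, let $f(M)\in B^s$ be the result of applying $f$ to each row. For $R\subseteq A^s$ and $\rho\subseteq B^s$, define
\begin{align*}
K[R]&:=\{f(M)\mid f\in K,\ \text{all columns of $M$ lie in $R$}\},\\
\Pol(R,\rho)&:=\{f\mid\{f\}[R]\subseteq\rho\}.
\end{align*}
The following facts belong to the Galois theory of \cite{CF,Pip}.

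\begin{lemma}\label{lem:basic}
Let $K$ be $(C_1,C_2)$-stable, and let $R\in\Inv_sC_1$.
\begin{enumerate}
\item $K[R]$ is monotone in $R$, and $K[R\sigma]=K[R]\sigma$ for all $\sigma\colon[r]\to[s]$.
\item If the columns of an $s\times n$ matrix $M$ generate $R$ under $C_1$, then $K[R]=\{f(M)\mid f\in K^{(n)}\}$. Consequently $K[R]\in\Inv_sC_2$.
\item $\Pol(R,\rho)$ is $(C_1,C_2)$-stable for every $\rho\in\Inv_sC_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (i) and (iii) are immediate. For (ii), a matrix $M'$ with columns in $R$ has columns $g_1(M),\dots,g_r(M)$ with $g_i\in C_1^{(n)}$, and then $f(M')=f(g_1,\dots,g_r)(M)$.
\end{proof}

\subsection{Near-unanimity and cube operations}
For $\vect b,\vect c\in B^k$ and $I\subseteq[k]$, let $\chi_I(\vect b,\vect c)$ be the tuple that agrees with $\vect c$ on $I$ and with $\vect b$ elsewhere. For $k\geq2$, a \emph{$k$-cube operation} has its arguments indexed by the nonempty sets $I\subseteq[k]$ and sends the matrix with columns $\chi_I(\vect b,\vect c)$ to $\vect b$, for all $\vect b$ and $\vect c$. Up to the order of arguments, a $2$-cube operation is a Mal'cev operation.

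\begin{theorem}[Baker, Pixley \cite{BP}]\label{thm:BP}
Let $C$ have a $(k+1)$-ary near-unanimity operation, and let $\rho\in\Inv_sC$. If $\vect b\sigma\in\rho\sigma$ for all $\sigma\colon[k]\to[s]$, then $\vect b\in\rho$.
\end{theorem}

\begin{theorem}[{Berman et al.\ \cite[Theorem~2.12 and Section~4]{BIMMVW}}]\label{thm:cube}
A variety with a cube term is congruence modular. For $k\geq3$, a variety has a $k$-ary near-unanimity term if and only if it is congruence distributive and has a $k$-cube term.
\end{theorem}

\section{Description of the stable classes}\label{sec:profiles}

Let $k\geq2$, and write $\vect a[i\to y]$ for $\vect a$ with its $i$-th entry replaced by $y$. For $k$-ary relations on a common set, put
\[
\Gamma(R_1,\dots,R_k):=\{\vect a\mid\exists y\ \forall i\in[k]\colon\vect a[i\to y]\in R_i\}.
\]
This relation is invariant under every clone that preserves the $R_i$.

\begin{definition}
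A \emph{$k$-profile} from $C_1$ to $C_2$ is an order-preserving map $\varphi\colon\Inv_kC_1\to\Inv_kC_2$ with $\varphi(\emptyset)=\emptyset$ such that
\begin{enumerate}[label=\upshape(P\arabic*)]
\item $\varphi(R\sigma)=\varphi(R)\sigma$ for all $R$ and all maps $\sigma\colon[k]\to[k]$;
\item $\varphi(\Gamma(R_1,\dots,R_k))\subseteq\Gamma(\varphi(R_1),\dots,\varphi(R_k))$ for all $R_1,\dots,R_k$.
\end{enumerate}
Profiles are ordered by pointwise inclusion.
\end{definition}

\begin{theorem}\label{thm:profiles}
Let $C_1$ be any clone on $A$, and let $C_2$ be a clone on $B$ with a $(k+1)$-ary near-unanimity operation. Then $K\mapsto K[\,\cdot\,]$ is an order isomorphism from the $(C_1,C_2)$-stable classes onto the $k$-profiles. Its inverse is
\[
\varphi\mapsto K_\varphi:=\bigcap_{R\in\Inv_kC_1}\Pol(R,\varphi(R)).
\]
\end{theorem}

Injectivity is the argument behind Theorem~\ref{thm:Sparks}(i). For surjectivity we adapt the extension argument for consistent systems of projections; see Bergman \cite{Bergman} and Jeavons, Cohen, and Cooper \cite{JCC}.

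Fix a $k$-profile $\varphi$. For $\vect x_1,\dots,\vect x_k\in A^n$, let $R(\vect x_1,\dots,\vect x_k)\in\Inv_kC_1$ be generated by the columns of the matrix with these rows. Then $R(\vect x_{\sigma(1)},\dots,\vect x_{\sigma(k)})=R(\vect x_1,\dots,\vect x_k)\sigma$. Call a map $g\colon X\to B$ with $X\subseteq A^n$ \emph{consistent} if
\[
(g(\vect x_1),\dots,g(\vect x_k))\in\varphi(R(\vect x_1,\dots,\vect x_k))\quad\text{for all }\vect x_1,\dots,\vect x_k\in X.
\]

\begin{lemma}\label{lem:extend}
Under the hypotheses of Theorem~\ref{thm:profiles}, the following hold.
\begin{enumerate}
\item If $\vect b\in\varphi(R(\vect x_1,\dots,\vect x_k))$, then $\vect x_i\mapsto b_i$ is a well-defined consistent map.
\item Every consistent map with nonempty domain extends consistently to $A^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $R:=R(\vect x_1,\dots,\vect x_k)$. If $\vect x_i=\vect x_j$, then $R=R\sigma$ for the map $\sigma$ that sends $j$ to $i$ and fixes the other indices. Thus $\varphi(R)=\varphi(R)\sigma$, and $b_i=b_j$. Consistency follows from (P1).

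(ii) We show by induction on $|X|\geq1$ that a consistent $g\colon X\to B$ extends to any further point $\vect y$.

If $|X|<k$, list $X$ as $\vect x_1,\dots,\vect x_{k-1}$, with repetitions if needed. Apply (P1) to the map that sends $k$ to $1$ and fixes the other indices. It shows that $\varphi(R(\vect x_1,\dots,\vect x_{k-1},\vect y))$ has a tuple beginning with $g(\vect x_1),\dots,g(\vect x_{k-1})$, and (i) gives the extension.

If $X=\{\vect x_1,\dots,\vect x_k\}$, let $R_i$ be $R(\vect x_1,\dots,\vect x_k)$ with $\vect y$ in place of $\vect x_i$. The invariant relation $\Gamma(R_1,\dots,R_k)$ contains the generators of $R(\vect x_1,\dots,\vect x_k)$. By monotonicity and (P2), there is a $c$ with $(g(\vect x_1),\dots,g(\vect x_k))[i\to c]\in\varphi(R_i)$ for all $i$. By (i), the extension $\vect y\mapsto c$ is consistent on every $k$-element subset of its domain, and hence consistent.

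If $|X|>k$, choose distinct $\vect z_0,\dots,\vect z_k\in X$. By induction, the restriction of $g$ to $X\setminus\{\vect z_j\}$ has a consistent extension $\vect y\mapsto c_j$. Put $g(\vect y):=\nu(c_0,\dots,c_k)$, where $\nu\in C_2$ is the near-unanimity operation. Let $Y\subseteq X$ have $k-1$ elements. For each $j$ there is a consistent map $g_j$ on $Y\cup\{\vect y\}$ that sends $\vect y$ to $c_j$ and agrees with $g$ on $Y\setminus\{\vect z_j\}$; when $\vect z_j\in Y$, its value is supplied by the first case. The values of $\varphi$ are invariant, so $\nu(g_0,\dots,g_k)$ is consistent. By near-unanimity, this map equals $g$ on $Y\cup\{\vect y\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profiles}]
Let $K$ be stable. By Lemma~\ref{lem:basic}, only (P2) needs checking for $K[\,\cdot\,]$. If the columns of $M$ lie in $\Gamma(R_1,\dots,R_k)$ with witnesses $y_1,\dots,y_n$, and $f\in K^{(n)}$, then $f(y_1,\dots,y_n)$ witnesses $f(M)\in\Gamma(K[R_1],\dots,K[R_k])$.

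By Lemma~\ref{lem:basic}(ii), an $n$-ary member of $\bigcap_R\Pol(R,K[R])$ agrees at any $k$ points with some member of $K^{(n)}$. Theorem~\ref{thm:BP}, applied to $K^{(n)}\subseteq B^{A^n}$, gives $K=\bigcap_R\Pol(R,K[R])$.

Conversely, for a profile $\varphi$, the class $K_\varphi$ is stable and $K_\varphi[R]\subseteq\varphi(R)$. Let $\vect b\in\varphi(R)$, and let the columns of $M$ enumerate $R$. Lemma~\ref{lem:extend} yields a consistent total function $f$ with $f(M)=\vect b$. Since $\varphi$ is order-preserving, $f\in K_\varphi$. Thus $K_\varphi[R]=\varphi(R)$. Both correspondences clearly preserve order.
\end{proof}

\begin{corollary}\label{cor:maj}
If $C_2$ has a majority operation, then the $(C_1,C_2)$-stable classes are, without repetition, the classes $K_\varphi$ for the order-preserving maps $\varphi\colon\Inv_2C_1\to\Inv_2C_2$ that satisfy
\begin{gather*}
\varphi(\emptyset)=\emptyset,\qquad\varphi(\Delta_A)\subseteq\Delta_B,\\
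\varphi(R^{-1})=\varphi(R)^{-1},\qquad\varphi(R\circ S)\subseteq\varphi(R)\circ\varphi(S).
\end{gather*}
\end{corollary}

\begin{proof}
Since $\Gamma(S,R)=R\circ S$, every $2$-profile obeys these rules. For the converse, it suffices to check (P1) for the constant map with value $1$. Let $X$ be the first projection of $R$, and write $\varphi(\Delta_X)=\Delta_Y$. From $R=\Delta_X\circ R$ and $\Delta_X\subseteq R\circ R^{-1}$ we see that $Y$ is the first projection of $\varphi(R)$, as required.
\end{proof}

\begin{remark}
For $A=B=\{0,1\}$, $C_1=\clJ_A$, and $C_2=\clSM$, all sixteen binary relations are invariant on both sides. The 93 classes of \cite{LehSM} correspond to the order-preserving self-maps of this sixteen-element lattice that obey the four rules.
\end{remark}

\section{The number of stable classes}\label{sec:log}

In this section $C$ has a $(k+1)$-ary near-unanimity operation, ``stable'' means $(\clJ_A,C)$-stable, and
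\[
L:=\Inv_kC,\qquad n:=m^k,\qquad W:=\binom n{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n).
\]

\begin{definition}
Let $\rho\subseteq B^k$ be symmetric. An element $c\in B$ is a \emph{$\rho$-centre} of $\vect b\in B^k$ if $\rho$ contains every tuple in $\{b_1,\dots,b_k,c\}^k$ in which $c$ occurs. Let $\rho^*$ be the set of tuples that have a $\rho$-centre. A chain $\rho_0\subseteq\dots\subseteq\rho_t$ in $L$, with $t\geq0$, is \emph{central} if $\rho_0$ is symmetric and $\rho_t\subseteq\rho_0^*$. With intervals taken in $L$, put
\[
d_k(C):=\max\Bigl\{\,\prod_{i=1}^t\bigl|[\rho_{i-1},\rho_i]\bigr|\Bigm|\rho_0\subseteq\dots\subseteq\rho_t\text{ is central}\Bigr\}.
\]
\end{definition}

\begin{theorem}\label{thm:log}
For every clone $C$ on $B$ with a $(k+1)$-ary near-unanimity operation,
\[
\log N_C(m)=\Bigl(\frac{\log d_k(C)}{k!}+o(1)\Bigr)\binom{m^k}{\lfloor m^k/2\rfloor}.
\]
\end{theorem}

For the upper bound, we first show that a profile takes almost all of its values between the ends of a central chain. We then count order-preserving maps into such an interval.

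\begin{lemma}\label{lem:centre}
There is a $\delta>0$ such that the following holds for all large $m$. For every nonempty stable class $K$ there is a symmetric $\rho\in L$ with $\rho\subseteq K[A^k]\subseteq\rho^*$ such that $\rho\subseteq K[R]$ for all but at most $\exp(-m^\delta)2^n$ relations $R\subseteq A^k$.
\end{lemma}

\begin{proof}
Let $u:=k^2$ and $w:=u+k|B|$. Let $\mathcal I$ consist of the $k$-element subsets of $[w]$ not contained in $[u]$, and put $r:=|\mathcal I|$ and $p:=m^{-1/(2r)}$. Let $R_p\subseteq A^k$ contain each tuple independently with probability $p$. Choose $\tau\in L$ with $\Pr(K[R_p]=\tau)\geq1/|L|$, and let $\rho$ be the join in $L$ of the relations $\tau\pi$ over all permutations $\pi$ of $[k]$. Then $\rho$ is symmetric. It lies in $K[A^k]$, which is symmetric and contains $\tau$.

For each $\pi$ we also have $\Pr(K[R_p]=\tau\pi)\geq1/|L|$. The union of $j:=\lfloor1/(2p)\rfloor$ independent copies of $R_p$ contains each tuple with probability at most $1/2$, so it can be coupled to lie inside a uniformly random $R\subseteq A^k$. Hence
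\[
\Pr(\rho\nsubseteq K[R])\leq k!\,(1-1/|L|)^j\leq\exp(-m^\delta)
\]
for $\delta:=1/(3r)$ and large $m$.

It remains to prove $K[A^k]\subseteq\rho^*$. Take independent copies $R_I$ of $R_p$, one for each $I\in\mathcal I$. With probability at least $|L|^{-r}$, all of them satisfy $K[R_I]=\tau$. For $u\leq i<w$ and $\vect a\in A^i$, call $y\in A$ a \emph{continuation} of $\vect a$ if $(\vect a,y)|_I\in R_I$ for all $I\in\mathcal I$ with $\max I=i+1$. For fixed $\vect a$, these events are independent for distinct $y$, and each has probability at least $p^r=m^{-1/2}$. So the probability that some $\vect a$ has no continuation is at most $wm^w\exp(-\sqrt m)$.

For large $m$, independently of $K$, we may therefore fix the $R_I$ so that $K[R_I]=\tau$ for all $I$ and continuations always exist. Then
\[
T:=\{\vect a\in A^w\mid\vect a|_I\in R_I\text{ for all }I\in\mathcal I\}
\]
satisfies $T|_{[u]}=A^u$, and hence $K[T]|_{[u]}=K[A^u]$.

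Let $\vect b\in K[A^k]$. Repeating each entry $k$ times gives a tuple of $K[A^u]$, which extends to some $\vect b'\in K[T]$. Some $c$ occurs at least $k$ times among the last $k|B|$ entries of $\vect b'$. Every tuple in $\{b_1,\dots,b_k,c\}^k$ containing $c$ is then a rearrangement of $\vect b'|_I$ for some $I\in\mathcal I$. Since $\vect b'|_I\in K[T|_I]\subseteq K[R_I]=\tau$, the element $c$ is a $\rho$-centre of $\vect b$.
\end{proof}

For a finite lattice $P$, let $d(P)$ be the maximum of $\prod_i|[x_{i-1},x_i]|$ over all chains $x_0\leq\dots\leq x_t$ in $P$. Logarithmic asymptotics for the number of monotone maps are due to Kleitman \cite{Kleitman} for two values and to Alekseev \cite{Alekseev} for several. We need a form that can be combined with a symmetry condition. Its proof uses a small certificate, in the manner of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{lem:lists}
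Fix a finite lattice $P$. There is a family of $2^{o(W)}$ maps $\Lambda$, each assigning a nonempty set $\Lambda(R)\subseteq P$ to every $R\subseteq[n]$, with the following properties.
\begin{enumerate}
\item Each $\Lambda$ satisfies $\sum_R\log|\Lambda(R)|\leq(\log d(P)+o(1))W$.
\item For every order-preserving $\psi\colon2^{[n]}\to P$, some $\Lambda$ satisfies $\psi(R)\in\Lambda(R)$ for all $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D:=n^{3/4}$. Given $\psi$ and $Z\subseteq2^{[n]}$, put $\ell_Z(S):=\bigvee\{\psi(R)\mid R\in Z,\ R\subseteq S\}$. Start with $Z=\emptyset$. As long as some $R$ has more than $D$ upper covers $S$ with $\psi(R)\nleq\ell_Z(S)$, add $R$ to $Z$. Each step strictly increases more than $D$ values of $\ell_Z$, so the process stops with $|Z|\leq|P|2^n/D$. The final map $\ell:=\ell_Z$ is determined by $Z$ and $\psi|_Z$. The logarithm of the number of possible maps $\ell$ is therefore $O(2^nD^{-1}\log n)=o(W)$.

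Let $\Lambda(R)$ consist of the $x\geq\ell(R)$ such that $x\leq\ell(S)$ for all but at most $D$ upper covers $S$ of $R$. This depends only on $\ell$, and $\psi(R)\in\Lambda(R)$. If $|R|\leq2n/3$, then $\Lambda(R)\subseteq[\ell(R),\ell(S)]$ for a proportion at least $1-3|P|D/n$ of the upper covers $S$. Let $R_0\subset\dots\subset R_n$ be a uniformly random maximal chain of subsets. As $\ell$ is order-preserving,
\[
\log d(P)\geq\mathbb E\sum_{i<n}\log\bigl|[\ell(R_i),\ell(R_{i+1})]\bigr|
\geq\Bigl(1-\frac{3|P|D}n\Bigr)\sum_{|R|\leq2n/3}\frac{\log|\Lambda(R)|}{\binom n{|R|}}.
\]
Now (i) follows, because $\binom n{|R|}\leq W$ and only $o(W)$ sets have more than $2n/3$ elements.
\end{proof}

The lower bound needs many relations that do not interact through changes of coordinates.

\begin{lemma}\label{lem:generic}
Fix $t\geq1$. There are families $X_1,\dots,X_t$ of subsets of $A^k$, each with $(1/k!-o(1))W$ members, such that the members of $X_i$ have size $\lfloor n/2\rfloor+i$ and the following holds. If $R,R'\in\bigcup_iX_i$, $\sigma\colon[k]\to[k]$, and $R\sigma\subseteq R'$, then $\sigma$ is the identity.
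\end{lemma}

\begin{proof}
Fix $a_0\in A$, and let $s_j(R):=|\{\vect a\in R\mid a_j=a_0\}|$. Let $X_i$ consist of the relations $R$ of size $\lfloor n/2\rfloor+i$ such that
\begin{enumerate}[label=(\alph*)]
\item $R$ omits a constant tuple, but for all $a\in A$ and $j\in[k]$ it contains a tuple whose entries outside position $j$ equal $a$;
\item $s_{j+1}(R)>s_j(R)+t$ for all $j<k$.
\end{enumerate}
Choose $R$ uniformly among the relations of this size. For large $m$, the probability that it contains a given $m$-element set is at most $(2/3)^m$, and so is the probability that it avoids that set. Thus (a) holds with probability $1-o(1)$.

For $j\neq j'$, exchanging coordinates $j$ and $j'$ pairs the tuples with $a_j=a_0\neq a_{j'}$ with those with $a_{j'}=a_0\neq a_j$. There are $m^{k-1}-m^{k-2}$ pairs, and the number that meet $R$ in exactly one tuple tends to infinity in probability. Conditionally on $R$ up to exchanges within the pairs, $s_j(R)-s_{j'}(R)$ is a sum of that many independent uniform signs. So $|s_j(R)-s_{j'}(R)|>t$ with probability $1-o(1)$. By symmetry, (b) has probability $1/k!-o(1)$.

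Suppose $R\sigma\subseteq R'$. If $\sigma$ is not surjective, then $R\sigma$ contains all constant tuples by (a), whereas $R'$ does not. So $\sigma$ is a permutation and $|R'\setminus R\sigma|<t$. For $j<k$ we get
\[
s_{\sigma(j+1)}(R)>s_{j+1}(R')-t>s_j(R')\geq s_{\sigma(j)}(R).
\]
By (b), $\sigma$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
\emph{Upper bound.} For a nonempty stable class $K$, take $\rho$ from Lemma~\ref{lem:centre}, and put $P:=[\rho,K[A^k]]$. There are at most $|L|^2$ choices for $P$. Every chain in $P$ becomes central when $\rho$ is put in front, so $d(P)\leq d_k(C)$.

The map $\psi(R):=K[R]\vee\rho$ is order-preserving, has values in $P$, and satisfies $\psi(R\pi)=\psi(R)\pi$ for all permutations $\pi$. It differs from the profile of $K$ at no more than $\exp(-m^\delta)2^n$ places. These places and the values there can be chosen in $2^{o(W)}$ ways. By Theorem~\ref{thm:profiles}, each $\psi$ thus arises from at most $2^{o(W)}$ classes.

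A nonidentity permutation of coordinates fixes at most $m^{k-1}$ tuples, so it has at most $3n/4$ orbits on $A^k$ and fixes at most $2^{3n/4}$ relations. Hence all but $o(W)$ relations lie in orbits of size $k!$ under permutations of coordinates. Fix a map $\Lambda$ from Lemma~\ref{lem:lists}. On each orbit, $\psi$ is determined by its value at a relation $R$ with $|\Lambda(R)|$ least. The logarithm of the number of maps $\psi$ that belong to $\Lambda$ is therefore at most
\[
\frac1{k!}\sum_R\log|\Lambda(R)|+o(W)\leq\Bigl(\frac{\log d_k(C)}{k!}+o(1)\Bigr)W.
\]
Summing over $P$ and $\Lambda$ proves the upper bound.

\emph{Lower bound.} We may assume $d_k(C)>1$. Take a central chain $\rho_0\subseteq\dots\subseteq\rho_t$ attaining $d_k(C)$, and let $X:=\bigcup_iX_i$ be as in Lemma~\ref{lem:generic}. For every $i$ and every $R\in X_i$, choose any $\psi(R)\in[\rho_{i-1},\rho_i]$. There are $d_k(C)^{(1/k!-o(1))W}$ choices, and each is order-preserving on $X$. It suffices to prove that the stable class $K:=\bigcap_{R\in X}\Pol(R,\psi(R))$ satisfies $K[R]=\psi(R)$ for all $R\in X$.

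Let $R\in X$ and $\vect b\in\psi(R)$, and let $c$ be a $\rho_0$-centre of $\vect b$. Let the columns of $M$ enumerate $R$. Its rows $\vect x_1,\dots,\vect x_k$ are distinct, since no transposition fixes $R$. Define $f(\vect x_j):=b_j$, and let $f$ take the value $c$ elsewhere. Consider a matrix $M'$ with $|R|$ columns, all in some $R'\in X$. If a row of $M'$ is not among the $\vect x_j$, then $f(M')\in\rho_0\subseteq\psi(R')$. Otherwise the rows are $\vect x_{\sigma(1)},\dots,\vect x_{\sigma(k)}$ for some $\sigma$, and $R\sigma\subseteq R'$. Then $\sigma$ is the identity, and $f(M')=\vect b\in\psi(R)\subseteq\psi(R')$. Thus $f\in K$, and $\vect b=f(M)\in K[R]$.
\end{proof}

For minions closed under a given majority operation, the leading coefficient never vanishes.

\begin{corollary}\label{cor:mu}
Let $\mu$ be a majority operation on a set $B$ with $q\geq2$ elements, and let $d:=d_2(\langle\mu\rangle)$. Then $2\leq d\leq2^{(q-1)^2}$ and
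\[
\log N_{\langle\mu\rangle}(m)\sim\frac{\log d}2\binom{m^2}{\lfloor m^2/2\rfloor}.
\]
The median of a chain attains the upper bound on $d$, and the dual discriminator attains the lower bound.
\end{corollary}

\begin{proof}
On any two elements $0,1\in B$, the operation $\mu$ is the Boolean majority. So $\{0,1\}^2\setminus\{(1,1)\}\subset\{0,1\}^2$ is a central chain, and $d\geq2$.

For a central chain, view $\rho_0$ as an undirected graph with loops. Every pair in $\rho_0^*$ lies within a component that has a loop. Such a component with $r$ vertices contains at least $2r-1$ pairs of $\rho_0$, so it misses at most $(r-1)^2$. Hence $|\rho_t\setminus\rho_0|\leq(q-1)^2$. Since $|[\rho,\rho']|\leq2^{|\rho'\setminus\rho|}$, we obtain $d\leq2^{(q-1)^2}$.

Let $B$ be a chain with least element $0$. The median of three pairs lies below one of them, so all downsets of $B^2$ are invariant. Starting from $(\{0\}\times B)\cup(B\times\{0\})$ and adding one pair at a time gives a central chain with $(q-1)^2$ steps.

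The dual discriminator returns $x$ on $(x,y,z)$ if $x=y$, and $z$ otherwise. In its binary invariants, an element related to two distinct elements is related to every element of the opposite projection. Consider a nonconstant central chain, and let $Y$ be the projection of $\rho_0$, so that $\rho_0^*\subseteq Y^2$. A centre $c$ of a pair outside $\rho_0$ is related to itself and to another element. Thus $\rho_0\supseteq(\{c\}\times Y)\cup(Y\times\{c\})$. Any further pair $(x,y)\in Y^2$ forces first $\{x\}\times Y$ and then all of $Y^2$. Hence $d=2$.
\end{proof}

\section{Growth rates for all near-unanimity targets}\label{sec:loglog}

When $d_k(C)=1$, Theorem~\ref{thm:log} gives only an upper bound. We now determine the double logarithm in all cases. For a $k$-ary relation $\rho$, put
\[
\rho^\square:=\{\vect b\mid\exists\vect c\colon\chi_I(\vect b,\vect c)\in\rho\text{ for all nonempty }I\subseteq[k]\}\supseteq\rho.
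\]
Following Kazda and Zhuk \cite{KZ}, we call $\rho$ \emph{elusive} if $\rho^\square\neq\rho$. For $k=2$ we have $\rho^\square=\rho\circ\rho^{-1}\circ\rho$. The \emph{Lagrangian} of $\rho\subseteq B^k$ is
\[
\lambda(\rho):=\max\Bigl\{\,\sum_{\vect b\in\rho}x_{b_1}\cdots x_{b_k}\Bigm|x_b\geq0,\ \sum_{b\in B}x_b=1\Bigr\}.
\]
If $\rho$ is nonempty, then $k^{-k}\leq\lambda(\rho)\leq1$.

\begin{theorem}\label{thm:loglog}
Let $C$ be a clone on $B$ with a near-unanimity operation, and let $k+1$ be the least arity of such an operation in $C$.
\begin{enumerate}
\item If $k=2$ and $C$ has a Mal'cev operation, then
\[
\log\log N_C(m)=m+O(\log m).
\]
\item In every other case, $\Inv_kC$ has an elusive member. If $\alpha(C)$ is the largest Lagrangian of such a member, then
\[
\log\log N_C(m)=\alpha(C)\,m^k+O(m^{k-1}).
\]
\item The values taken by $\alpha(C)$ for $k=2$, over all finite sets $B$, are exactly $1$, $\frac12$, and $\frac12(1-\frac1s)$ for the integers $s\geq2$.
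\end{enumerate}
\end{theorem}

We prove (ii), (i), and (iii) in this order.

\begin{lemma}\label{lem:elusive}
In case \textup{(ii)}, $\Inv_kC$ has an elusive member.
\end{lemma}

\begin{proof}
Suppose not. A $k$-cube operation is specified by one requirement for each $(i,b,c)\in[k]\times B^2$: it must return $b$ on the tuple whose entry indexed by $I$ is $c$ if $i\in I$ and $b$ otherwise. Consider $k$ requirements $(i_j,b_j,c_j)$, $j\in[k]$. If some $i$ is not among the $i_j$, the projection to the argument $\{i\}$ meets them all. Otherwise we may assume $i_j=j$. The relation generated by the tuples $\chi_I(\vect b,\vect c)$ with $I\neq\emptyset$ is not elusive, so it contains $\vect b$. Again some operation in $C$ meets all $k$ requirements.

By Theorem~\ref{thm:BP}, $C$ has a $k$-cube operation. For $k=2$ this puts us in case (i). For $k\geq3$, Theorem~\ref{thm:cube} gives a $k$-ary near-unanimity operation, contrary to the choice of $k$.
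\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}\textup{(ii)}]
Write $\alpha:=\alpha(C)$.

\emph{Upper bound.} The nonelusive subsets of $A^k$ form a closure system, whose closure operator is obtained by iterating $R\mapsto R^\square$. A minimal generating set of a closed set contains no product of $k$ two-element sets, since one tuple of such a product would be redundant. By a theorem of Erd\H{o}s \cite{Erdos}, a subset of $A^k$ without such a product has $O(m^{k-2^{1-k}})$ elements. Hence there are only $2^{o(m^k)}$ nonelusive subsets of $A^k$.

Fix one of the $|B|^m$ maps $h\colon A\to B$, and consider the stable classes $K$ containing $h$. By Theorem~\ref{thm:profiles}, $K$ is determined by the families
\[
\mathcal D_\rho:=\{R\subseteq A^k\mid K[R]\subseteq\rho\}\qquad(\rho\in\Inv_kC).
\]
If $\rho$ is elusive, every member of $\mathcal D_\rho$ is a subset of $h^{-1}(\rho)$, which has at most $\lambda(\rho)m^k\leq\alpha m^k$ elements. If $\rho$ is not elusive, then $R\in\mathcal D_\rho$ implies $K[R^\square]\subseteq K[R]^\square\subseteq\rho$; the first inclusion follows by applying a function of $K$ to the witnesses. So in this case $\mathcal D_\rho$ is determined by its nonelusive members. Altogether,
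\[
\log N_C(m)\leq O(m)+|\Inv_kC|\bigl(2^{\alpha m^k}+2^{o(m^k)}\bigr)=O\bigl(2^{\alpha m^k}\bigr).
\]

\emph{Lower bound.} Take an elusive $\rho\in\Inv_kC$ with $\lambda(\rho)=\alpha$, and a tuple $\vect b\in\rho^\square\setminus\rho$ with witness $\vect c$. Choose distinct $a_1,\dots,a_k\in A$, and let $A'$ be the rest of $A$. Define $h\colon A\to B$ with $h(a_i)=c_i$ and with fibre sizes on $A'$ obtained by rounding an optimal weighting for $\rho$. Then
\[
E:=h^{-1}(\rho)\cap(A')^k\quad\text{satisfies}\quad|E|\geq\alpha m^k-O(m^{k-1}).
\]
Let $\mathcal Q$ be the family of subsets of $E$ of size $\lfloor|E|/2\rfloor$. For $Q\in\mathcal Q$, put $R_Q:=\{\vect a\}\cup Q$, and let the columns of $M_Q$ enumerate $R_Q$, beginning with $\vect a=(a_1,\dots,a_k)$. Let $f_Q$ send the $i$-th row of $M_Q$ to $b_i$, and every other tuple $\vect x$ to $h(x_1)$. Since $f_Q(M_Q)=\vect b$, we have $f_Q\notin\Pol(R_Q,\rho)$.

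Let $Q'\in\mathcal Q\setminus\{Q\}$, and let $M$ have $|R_Q|$ columns, all in $R_{Q'}$. If its first column lies in $Q'$, then $f_Q(M)$ is the image of that column under $h$, so it lies in $\rho$. If its first column is $\vect a$, then $f_Q(M)=\chi_I(\vect b,\vect c)$, where $I$ indexes the rows in which $M$ and $M_Q$ differ. As $Q\nsubseteq Q'$, the set $I$ is nonempty, and again $f_Q(M)\in\rho$. Thus $f_Q\in\Pol(R_{Q'},\rho)$.

The stable classes $\bigcap_{Q\in\mathcal F}\Pol(R_Q,\rho)$, for $\mathcal F\subseteq\mathcal Q$, are therefore distinct. Hence $\log N_C(m)\geq|\mathcal Q|\geq2^{|E|}/(|E|+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}\textup{(i)}]
Let $m\geq4$, and let $S,S'$ range over the subsets of $A$ of size $\lfloor m/2\rfloor$. A function that takes one value at a single tuple enumerating $S$, and another value everywhere else, belongs to $\Pol(S'\times S',\Delta_B)$ exactly when $S'\neq S$. Taking intersections gives $\log N_C(m)\geq\binom m{\lfloor m/2\rfloor}$.

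For the upper bound, we encode a stable class $K$ by a groupoid. An \emph{object} is a pair $(S,g)$ with $\emptyset\neq S\subseteq A$ and $g\colon B\to B$. An \emph{arrow} $(S,g)\to(S',g')$ is a binary relation $R$ with projections $S$ and $S'$ such that $g(b)=g'(b')$ for all $(b,b')\in K[R]$. Because $C$ has a Mal'cev operation, $K[R]$ is not elusive, so it is a union of rectangles with disjoint first projections and disjoint second projections. Hence, for every nonempty $R$ with projections $S$ and $S'$, there are $g$ and $g'$ with
\[
K[R]=\{(b,b')\in K[S]\times K[S']\mid g(b)=g'(b')\}.
\]
Thus the sets $K[S]$ and the arrows determine the profile of $K$.

By Corollary~\ref{cor:maj}, arrows are closed under composition and converse, and $\Delta_S$ is an arrow from $o=(S,g)$ to itself. The composite of two reflexive arrows $o\to o$ contains both. So there is a greatest one, $\theta_o$, and it is an equivalence relation on $S$. An arrow $R\colon o\to o'$ satisfies $R\circ\theta_{o'}\circ R^{-1}\subseteq\theta_o$ and $R^{-1}\circ\theta_o\circ R\subseteq\theta_{o'}$, so it induces a bijection $S/\theta_o\to S'/\theta_{o'}$. These bijections form a groupoid. Any relation with projections $S$ and $S'$ that induces the same bijection as $R$ lies in $\theta_o\circ R\circ\theta_{o'}$, and is therefore an arrow too. So the groupoid and the $\theta_o$ determine the arrows.

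Choose a root in each component of the groupoid. For each object $o=(S,g)$, record $K[S]$, $\theta_o$, its root, one bijection to the root, and generators of its automorphism group. At most $\log m!$ generators are needed. This determines $K$ and takes $O(m^2\log^2m)$ bits for each of the $O(2^m)$ objects.
\end{proof}

In the next lemma, a binary relation $\rho$ is viewed as a digraph. We write $b\to c$ for $(b,c)\in\rho$, and $b\leftrightarrow c$ if both $b\to c$ and $c\to b$. Two vertices are \emph{adjacent} if they are joined in at least one direction.

\begin{lemma}\label{lem:Lagrangian}
Let $\rho\subseteq B^2$ be nonempty and preserved by a majority operation $\mu$. If $\rho$ has a loop, then $\lambda(\rho)=1$. If it has a $2$-cycle but no loop, then $\lambda(\rho)=\frac12$. Otherwise $\lambda(\rho)=\frac12(1-\frac1s)$, where $s\geq2$ is the largest size of a set of pairwise adjacent vertices.
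\end{lemma}

\begin{proof}
The first case is clear, so assume that there is no loop. As in Motzkin and Straus \cite{MS}, take an optimal weighting with minimal support $S$. The vertices of $S$ are pairwise adjacent, because the objective changes linearly when weight moves between nonadjacent vertices. Therefore
\[
\lambda(\rho)=\frac12\Bigl(1-\sum_{b\in S}x_b^2\Bigr)+\sum_{\{b,c\}\subseteq S,\ b\leftrightarrow c}x_bx_c.
\]
Without $2$-cycles, this is at most $\frac12(1-\frac1s)$, and uniform weights on $s$ pairwise adjacent vertices attain that value. A $2$-cycle gives $\lambda(\rho)\geq\frac12$. If the $2$-cycles within $S$ are pairwise disjoint, the display gives $\lambda(\rho)\leq\frac12$.

Suppose that two $2$-cycles within $S$ share a vertex $b$. Then, for $r=2$, there is a sequence $a_1,\dots,a_r$ with $a_i\leftrightarrow b$ for all $i$ and $a_i\to a_j$ for all $i<j$. Given such a sequence with $r\geq2$, put $u:=\mu(a_1,b,a_2)$. For $j\geq2$ we have
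\[
a_1=\mu(b,a_1,a_1)\to u\to\mu(a_j,a_j,b)=a_j,\qquad u\leftrightarrow\mu(b,a_1,b)=b.
\]
So $a_1,u,a_2,\dots,a_r$ is a longer sequence of the same kind. Eventually a vertex repeats, which yields a loop, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}\textup{(iii)}]
By Lemma~\ref{lem:Lagrangian}, no other values are possible. The Boolean order $\leq$ is elusive and has a loop, so $\alpha(\clSM)=1$.

For $s\geq2$, let $C$ consist of all operations preserving
\[
\rho:=\{(b,c)\in[2s]^2\mid b+2\leq c\}.
\]
It contains $\min$ and $\max$, and hence the median. The relation $\rho$ is elusive, as it contains $(1,3)$, $(1,4)$, and $(2,4)$ but not $(2,3)$. Its Lagrangian is $\frac12(1-\frac1s)$.

Every nonempty $\tau\in\Inv_2C$ is the set of pairs $(g(x),g(y))$, where $g$ ranges over the homomorphisms to $\rho$ from some finite digraph with distinguished vertices $x,y$. If $x=y$, then $\tau$ is not elusive. If a directed path joins $x$ and $y$, then $\tau$ lies in $\rho$ or in $\rho^{-1}$, so $\lambda(\tau)\leq\lambda(\rho)$. In the remaining case, let $g_0$ be the pointwise least homomorphism, and let $g,g'$ be any two. Replace $g$ by $g_0$ at the vertices not reachable from $x$, and replace $g'$ by $g_0$ at those not reachable from $y$. Both results are homomorphisms, and their maximum sends $(x,y)$ to $(g(x),g'(y))$. Thus $\tau$ is a direct product and is not elusive. Hence $\alpha(C)=\frac12(1-\frac1s)$.

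Finally, let $B:=[4]$, and let $C$ consist of all operations preserving $\rho:=\{(b,c)\mid|b-c|=1\}$. Let $\mu(x,y,z)$ be the repeated argument if there is one, and otherwise the element of $\{2,3\}$ that has the parity of two of the arguments. Then $\mu$ preserves the relation $\omega$ of having opposite parities. It can produce $(1,4)$ or $(4,1)$ only if that pair is among its inputs, so $\mu\in C$. The family
\[
\mathcal R:=\{\emptyset,\ \Delta_B,\ \rho,\ \rho\circ\rho,\ \rho\circ\rho\circ\rho=\omega,\ B^2\}
\]
is closed under intersection, composition, and converse. By Corollary~\ref{cor:maj}, sending $R\subseteq B^2$ to the least member of $\mathcal R$ containing it defines a profile $\varphi$ from $\clJ_B$ to $C$. Clearly $K_\varphi=C$. So every $R\in\Inv_2C$ satisfies $R=C[R]=\varphi(R)\in\mathcal R$. The only elusive member of $\mathcal R$ is $\rho$, and $\alpha(C)=\frac12$.
\end{proof}

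\section{Targets without a near-unanimity operation}\label{sec:noNU}

The next theorem shows that Theorem~\ref{thm:loglog} covers every clone $C$ for which all the numbers $N_C(m)$ are finite. It also answers the questions on general targets raised in the introduction of \cite{Sparks}.

\begin{theorem}\label{thm:noNU}
\leavevmode
\begin{enumerate}
\item If a clone $C$ on $B$ has a cube operation but no near-unanimity operation, then $N_C(m)=\aleph_0$ for all $m\geq2$.
\item If $C$ has no cube operation, then $N_C(m)=2^{\aleph_0}$ for all $m\geq|B|$.
\item For every $m\geq2$, some clone $C$ on a set of size $2m+2$ has no cube operation and has $N_C(m)$ finite.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{thm:Sparks}, it suffices to find infinitely many classes. By Theorem~\ref{thm:cube}, the algebra $\mathbf B=(B;C)$ generates a variety that is congruence modular but not congruence distributive. We use the modular commutator \cite{FM}. Call an algebra \emph{neutral} if $[\theta,\theta]=\theta$ for all its congruences $\theta$.

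We recall why some subalgebra of $\mathbf B$ is not neutral. Suppose that all are. Let $\mathbf F\leq\mathbf B^r$ be the free algebra on three generators, with projection kernels $\eta_1,\dots,\eta_r$. For every congruence $\theta$ of $\mathbf F$ we have $\theta\vee\eta_i=[\theta,\theta]\vee\eta_i$, so $\theta=[\theta,\theta]\vee(\theta\wedge\eta_i)$ by modularity. Iteration gives $\theta\leq[\theta,\theta]\vee(\eta_1\wedge\dots\wedge\eta_r)=[\theta,\theta]$. The commutator of $\mathbf F$ is thus the meet. Since the commutator distributes over joins, $\mathbf F$ is congruence distributive. Then so is the variety \cite{Jonsson}, a contradiction.

Consequently there is a homomorphism $\eta$ from a subalgebra $\mathbf B'$ of $\mathbf B$ onto an algebra $\mathbf D$ with a nontrivial abelian congruence $\theta$. By \cite[Chapter~5]{FM}, the $\theta$-classes carry abelian group structures such that every term operation, restricted to a product of classes, is a group homomorphism plus a constant. For $j\geq1$, let $K_j$ consist of the functions $f\colon A^n\to B'$ such that $\eta\circ f$ has its values in one $\theta$-class and is a sum, in that group, of functions depending on at most $j$ variables each. Then $K_j$ is stable, and $K_j\subseteq K_{j+1}$.

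Take distinct $0,1\in A$ and a $\theta$-class with more than one element. Choose $f$ of arity $j+1$ so that $\eta\circ f$ maps into this class and is nonzero exactly at $(1,\dots,1)$. Its alternating sum over $\{0,1\}^{j+1}$ is nonzero, so $f\in K_{j+1}\setminus K_j$.

(ii) We modify the construction of Sparks \cite{Sparks} so that the constant tuples force idempotence; a similar device appears in \cite{KZ}. Apply the theorem on cube term blockers \cite{MMM} to the idempotent operations of $C$. It gives sets $\emptyset\neq V\subsetneq D\subseteq B$ such that these operations preserve $T_n:=D^n\setminus(D\setminus V)^n$ for all $n$. Take $v\in V$, $u\in D\setminus V$, a surjection $h\colon A\to B$, and elements $0,1\in A$ with $h(0)=v$ and $h(1)=u$.

For $n\geq2$, let $f_n\colon A^n\to B$ send $(a,\dots,a)$ to $h(a)$, the rows of the $n\times n$ identity matrix $I_n$ to $u$, and all other tuples to $v$. Suppose that $f_n$ belongs to the stable class generated by the other $f_j$. Then $f_n=t(g_1,\dots,g_r)$, where $t\in C$ and each $g_l$ is a minor of some $f_j$ with $j\neq n$. Evaluation at constant tuples shows that $t$ is idempotent. If $g_l(\vect x)=f_j(\vect x\sigma)$ with $\sigma\colon[j]\to[n]$, then the $i$-th entry of $g_l(I_n)$ is $u$ when $|\sigma^{-1}(i)|\in\{1,j\}$, and $v$ otherwise. As $\sigma$ is not bijective, some entry is $v$, so $g_l(I_n)\in T_n$. This gives $(u,\dots,u)=f_n(I_n)\in T_n$, which is false. Hence distinct subsets of $\{f_n\mid n\geq2\}$ generate distinct stable classes.

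(iii) Let $B$ be the union of the sets $B_i:=\{i\}\times\{0,1\}$ for $i\in[m+1]$, and let $\mu$ be any majority operation on $B$. Let $C$ be generated by the operations
\[
t_i(w,x,y,z):=\begin{cases}(i,0)&\text{if }w\in B_i,\\ \mu(x,y,z)&\text{otherwise,}\end{cases}\qquad i\in[m+1].
\]
Every $B_j$ is closed under $C$. An operation in $C$ other than a projection has the form $t_i(g_1,\dots,g_4)$ with $g_l\in C$, so it maps the constant tuple with entry $(i,1)$ to $(i,0)$. Thus only the projections are idempotent, and $C$ has no cube operation.

A nonempty $(\clJ_A,C)$-stable class $K$ contains a unary function $h$. Since $|A|=m$, the image of $h$ misses some $B_i$. For $f_1,f_2,f_3\in K^{(n)}$ we then have $\mu(f_1,f_2,f_3)=t_i(h(x_1),f_1,f_2,f_3)\in K$. So $K$ is one of the finitely many $(\clJ_A,\langle\mu\rangle)$-stable classes.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

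When $d_k(C)=1$, we have obtained the asymptotics of $\log\log N_C(m)$ but not of $\log N_C(m)$. The clone of monotone Boolean functions, for which $\alpha=1$ and $d_2=1$, is a natural first case of this finer problem. We have also not determined which values $\alpha(C)$ takes for $k\geq3$. Finally, Theorem~\ref{thm:noNU} leaves a gap of a factor of about two in the source size needed to guarantee continuum many classes for all clones on $B$ without a cube operation.

\begin{thebibliography}{99}
\bibitem{AM} E. Aichinger, P. Mayr, Finitely generated equational classes, J. Pure Appl. Algebra 220 (2016), 2816--2827.
\bibitem{Alekseev} V. B. Alekseev, On the number of monotone $k$-valued functions (Russian), Problemy Kibernet. 28 (1974), 5--24.
\bibitem{BP} K. A. Baker, A. F. Pixley, Polynomial interpolation and the Chinese remainder theorem for algebraic systems, Math. Z. 143 (1975), 165--174.
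\bibitem{BBKO} L. Barto, J. Bul\'in, A. Krokhin, J. Opr\v{s}al, Algebraic approach to promise constraint satisfaction, J. ACM 68 (2021), Art. 28.
\bibitem{Bergman} G. M. Bergman, On the existence of subalgebras of direct products with prescribed $d$-fold projections, Algebra Universalis 7 (1977), 341--356.
\bibitem{BIMMVW} J. Berman, P. Idziak, P. Markovi\'c, R. McKenzie, M. Valeriote, R. Willard, Varieties with few subalgebras of powers, Trans. Amer. Math. Soc. 362 (2010), 1445--1473.
\bibitem{CF} M. Couceiro, S. Foldes, Function classes and relational constraints stable under compositions with clones, Discuss. Math. Gen. Algebra Appl. 29 (2009), 109--121.
\bibitem{Erdos} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, Israel J. Math. 2 (1964), 183--190.
\bibitem{FKR} S. Fioravanti, M. Kompatscher, B. Rossi, Clonoids over vector spaces, arXiv:2602.04034.
\bibitem{FM} R. Freese, R. McKenzie, Commutator Theory for Congruence Modular Varieties, Cambridge University Press, 1987.
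\bibitem{Geiger} D. Geiger, Closed systems of functions and predicates, Pacific J. Math. 27 (1968), 95--100.
\bibitem{JCC} P. Jeavons, D. Cohen, M. C. Cooper, Constraints, consistency and closure, Artificial Intelligence 101 (1998), 251--265.
\bibitem{Jonsson} B. J\'onsson, Algebras whose congruence lattices are distributive, Math. Scand. 21 (1967), 110--121.
\bibitem{KZ} A. Kazda, D. Zhuk, Existence of cube terms in finite algebras, arXiv:1901.04975.
\bibitem{Kleitman} D. Kleitman, On Dedekind's problem: the number of monotone Boolean functions, Proc. Amer. Math. Soc. 21 (1969), 677--682.
\bibitem{KW} D. J. Kleitman, K. J. Winston, On the number of graphs without $4$-cycles, Discrete Math. 41 (1982), 167--172.
\bibitem{LehSM} E. Lehtonen, Majority-closed minions of Boolean functions, arXiv:2102.01959.
\bibitem{LehNU} E. Lehtonen, Near-unanimity-closed minions of Boolean functions, arXiv:2305.12904.
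\bibitem{LehLast} E. Lehtonen, Clonoids of Boolean functions with a linear source clone and a semilattice or 0- or 1-separating target clone, arXiv:2504.04481.
\bibitem{MMM} P. Markovi\'c, M. Mar\'oti, R. McKenzie, Finitely related clones and algebras with cube terms, Order 29 (2012), 345--359.
\bibitem{MW} P. Mayr, P. Wynne, Clonoids between modules, arXiv:2307.00076.
\bibitem{MS} T. S. Motzkin, E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, Canad. J. Math. 17 (1965), 533--540.
\bibitem{Pip} N. Pippenger, Galois theory for minors of finite functions, Discrete Math. 254 (2002), 405--419.
\bibitem{Sparks} A. Sparks, On the number of clonoids, Algebra Universalis 80 (2019), Paper No. 53.
\end{thebibliography}

\end{document}
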